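\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\g}{\mathfrak g}
\newcommand{\ve}{\varepsilon}
\newcommand{\SL}[1]{\operatorname{SL}(#1,\C)}
\newcommand{\Br}{\operatorname{Br}_{nr}}

\title{Non-rational Character Varieties of Abelian Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a finitely generated abelian group $\Gamma$ has a character variety, for some connected reductive group, with a component of non-zero unramified Brauer group if and only if $\Gamma$ is neither finite nor free. Such components are not stably rational.

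We also prove that the variety of commuting pairs in a connected semi-simple group can have components which are not stably rational. The unramified Brauer group of the component of an irreducible pair is dual to the group of quadrics through a finite configuration of points, modulo the quadrics given by $2\times 2$ determinants. Every finite abelian group occurs.
\end{abstract}

\maketitle

%
\section{Introduction}
%

Let $G$ be a connected reductive algebraic group over $\C$ and let $\Gamma$ be a finitely generated abelian group. This paper concerns the birational geometry of the representation variety $Hom(\Gamma,G)$ and of the character variety
$$X_G(\Gamma)=Hom(\Gamma,G)//G,$$
both taken with their reduced structures.

Let $\T$ be a maximal torus of $G$ and $W$ its Weyl group. Sikora, extending work of Thaddeus \cite{Th}, showed that $\T^N/W$ is the normalization of the component of the trivial representation in $X_G(\Z^N)$, \cite{Si}. For $N=2$ the two are isomorphic, \cite{LNY}, and the stringy Hodge numbers of $\T^N/W$ are computed in \cite{FGZ}. There are usually other components as well, cf. \cite{BFM,KS} and \cite[Sec. 3 and 5]{Si}.

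We ask whether the components of these varieties are rational. This is so for $X_G(\Z)=\T/W$, by \cite{Fa}, and for $Hom(\Z^2,\SL{2})$, cf. \cite[Prop. 3.9]{BKS}. The closest negative result that we know of is that the Hilbert scheme of points of $\C^N$ has irrational components for $N\geq 12$, \cite{FPS}. These come from tuples of commuting matrices which are not semi-simple, and character varieties do not see them.

We show that rationality already fails for completely reducible representations of abelian groups with two generators. The obstruction is the unramified Brauer group, and we determine the abelian groups whose character varieties can carry it. We rely on the formulas of Bogomolov \cite{Bo} and Saltman \cite{Sa2}, which grew out of the counterexamples to Noether's problem in \cite{Sa1}.

Our results do not settle the whole question. For free abelian groups we prove only that the obstruction vanishes on $X_G(\Z^N)$, and not that its components are rational. The groups $G$ in our counterexamples are semi-simple but not simple. We also do not address the normality problem posed in \cite{Si}.

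%
\section{Main results}
%

For an irreducible variety $Y$, let $\Br(Y)$ be the unramified Brauer group of $\C(Y)$, i.e. the Brauer group of any smooth projective model of $Y$. It is a stable birational invariant. It vanishes if $Y$ is stably rational, or even retract rational, cf. \cite{CS}.

\begin{theorem}[Proof in Sec. \ref{s_main}]\label{main}\ \\
Let $\Gamma=\Z^N\oplus F$, where $F$ is a finite abelian group.\\
(1) If $N=0$ or $F=0$, then for every $G$ all irreducible components $Y$ of $X_G(\Gamma)$ are unirational and satisfy $\Br(Y)=0$.\\
(2) Let $N\geq 1$ and let $Q\neq 0$ be a finite abelian group whose exponent divides that of $F$. Then there is a semi-simple $G$ and a connected component $Y$ of $X_G(\Gamma)$ which is irreducible and unirational, with $\Br(Y)\simeq Q^N$. In particular, $Y$ is not stably rational.
\end{theorem}

For representation varieties, no torsion is needed.

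\begin{theorem}[Proof in Sec. \ref{s_main}]\label{pairs}\ \\
(1) For every finite abelian group $Q\ne 0$ there is a semi-simple $G$ such that $Hom(\Z^2,G)$ has a smooth, unirational connected component $Y$ with $\Br(Y)\simeq Q$.\\
(2) For every non-cyclic $\Gamma$ there is a semi-simple $G$ such that $Hom(\Gamma,G)$ has a smooth connected component which is not stably rational.
\end{theorem}

\begin{remark}
The groups are explicit. For every odd prime $p$, Example \ref{nine} gives a group
$$G=\SL{p}^9/(\Z/p)^4$$
such that both $Hom(\Z^2,G)$ and $X_G(\Z\oplus\Z/p)$ have components which are not stably rational. For $p=3$ these have dimensions $72$ and $18$.
\end{remark}

\begin{problem}
Is every irreducible component of $X_G(\Z^N)$ stably rational? Can the groups $G$ in Theorems \ref{main}(2) and \ref{pairs} be chosen simple?
\end{problem}

%
\section{Irreducible representations of $\Z^2$ and quadrics}
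\label{s_quad}
%

Fix integers $n_1,...,n_m\geq 2$ and primitive $n_j$-th roots of unity $\zeta_j$. Let
$$\bar G=\prod_{j=1}^m \SL{n_j},\qquad R=\prod_{j=1}^m \Z/n_j.$$
We identify the additive group of the ring $R$ with the center of $\bar G$ by $r\mapsto c^r=(\zeta_j^{r_j}I)_j$. Thus $1\in R$ corresponds to $c=(\zeta_jI)_j$. Let $C\subset R$ be an additive subgroup containing $1$, and let
$$G=\bar G/C.$$
Define $x_j,y_j\in \SL{n_j}$ by
\begin{equation}\label{e-xy}
(x_jz)_i=a_j\zeta_j^{\,i}z_i,\qquad (y_jz)_i=b_jz_{i-1},\qquad \text{for } z\in\C^{n_j},\ i\in \Z/n_j,
\end{equation}
where the scalars $a_j,b_j$ make the determinants equal to $1$. The elements $x=(x_j)$ and $y=(y_j)$ of $\bar G$ satisfy $xy=cyx$. Hence they define a representation
$$\rho_c:\Z^2\to G.$$

A representation is irreducible if no proper parabolic subgroup contains its image. An irreducible representation of $\Z^2$ in a semi-simple group has a finite centralizer and, hence, a finite image. By the classification of $c$-pairs of rank zero, \cite[\S 4.1]{BFM}, these representations are precisely the $\rho_c$, for all choices of $n_j,\zeta_j$ and $C$. (This fact is not used in the proofs.)

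Let $S^2C$ be the quotient of $C\otimes_\Z C$ by the relations $u\otimes v=v\otimes u$. We write $u\cdot v$ for the product in $S^2C$ and $uv$ for the product in $R$. Let
$$\mu:S^2C\to R,\qquad \mu(u\cdot v)=uv,$$
and let $I(C)=Ker\,\mu$. Let $I_{det}(C)$ be the subgroup generated by those elements of $I(C)$ which have the form $u\cdot v'-u'\cdot v$, with $u,u',v,v'\in C$. We set
$$Q(C)=I(C)/I_{det}(C).$$

Suppose that all $n_j$ are equal to a prime $p$. Then $C\subset \F_p^m$ is a linear code, and its coordinate functionals are $m$ points of the projective space $\mathbb P(C^*)$. In this case $I(C)$ is the space of quadrics through these points, and $I_{det}(C)$ is spanned by those among them which contain a codimension two subspace defined over $\F_p$. So the vanishing of $Q(C)$ is an analogue of Green's theorem on the quadrics of rank four through a canonical curve, \cite{Gr}.

Let $n$ be the least common multiple of $n_1,...,n_m$, and let $Q(C)^\vee=Hom(Q(C),\Q/\Z)$.

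\begin{theorem}[Proof in Sec. \ref{s_formula}]\label{formula}\ \\
(1) The orbit $O_c$ of $\rho_c$ is a connected component of $Hom(\Z^2,G)$, and
$$\Br(O_c)\simeq Q(C)^\vee.$$
(2) Let $C$ act on the diagonal torus $\T\subset G$ by cyclic permutations of the entries in each factor. If $N\geq 1$ and $F$ is a finite abelian group with a quotient $\Z/n$, then $\T^N/C$ is a connected component of $X_G(\Z^N\oplus F)$.\\
(3) $\T/C$ is stably birational to $O_c$, and $\Br(\T^N/C)\simeq (Q(C)^\vee)^N$.
\end{theorem}

\begin{example}\label{nine}
Let $p$ be an odd prime and let $\ve\in\F_p$ be a non-square. Let $R=\F_p^9$ be the ring of functions on $\{0,1,-1\}^2\subset \F_p^2$, with coordinates $u,v$. Let $C$ be spanned by $1,u,v$ and $w=u^2-\ve v^2$. Then $Q(C)=\Z/p$.
\end{example}

\begin{proof}
The monomials $u^av^b$ with $a,b\leq 2$ form a basis of $R$. The image of $\mu$ contains $1,u,v,u^2,uv,v^2$ and
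$$uw=u-\ve uv^2,\qquad vw=u^2v-\ve v,\qquad w^2=u^2+\ve^2v^2-2\ve u^2v^2.$$
Hence $\mu$ is onto. Since $dim\, S^2C=10$, the space $I(C)$ is spanned by
$$q=1\cdot w-u\cdot u+\ve\, v\cdot v.$$
The non-zero multiples of $q$ are non-degenerate quadratic forms of Witt index one. A non-degenerate form $a\cdot b'-a'\cdot b$ in four variables has Witt index two. Therefore $I_{det}(C)=0$.
\end{proof}

\begin{remark}
No code of smaller dimension works. A quadratic form in three variables over $\F_p$ has a non-trivial zero. It therefore lies in an ideal generated by two linear forms, and so it equals some $a\cdot b'-a'\cdot b$.
\end{remark}

\begin{example}\label{all-n}
Let $n\geq 2$ and let $R$ be the ring of all $\Z/n$-valued functions on $(\Z/n)^6$, with coordinates $u_1,...,u_6$. Let $C$ be spanned by $1,u_1,...,u_6$ and $f=u_1u_2+u_3u_4+u_5u_6$. Then $Q(C)=\Z/n$.
\end{example}

\begin{proof}
The square-free monomials form a basis of the functions on the cube $\{0,1\}^6$. Hence $C$ is a free $\Z/n$-module with the basis $e_0=1$, $e_i=u_i$ for $1\leq i\leq 6$, and $e_7=f$. So $S^2C$ consists of the quadratic forms in $e_0,...,e_7$. Let
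$$q=e_0\cdot e_7-e_1\cdot e_2-e_3\cdot e_4-e_5\cdot e_6,\qquad
J=\Big\{\sum_{i=1}^7 t_i\, e_i\cdot(e_i-e_0):\ 2t_i=0\Big\}.$$
Then $q\in I(C)$ and $J\subset I_{det}(C)$.

We claim that $I(C)=(\Z/n)q\oplus J$. Write an element of $I(C)$ as
$$g+\kappa\, e_0\cdot e_7+\ell\cdot e_7+\lambda\, e_7\cdot e_7,$$
where $g$ is quadratic in $e_0,...,e_6$ and $\ell=\sum_{i=1}^6\ell_ie_i$. Restrict its image under $\mu$ to the cube. The coefficient of $u_1u_2u_3u_4$ is $2\lambda$, and that of $u_1u_3u_4$ is $\ell_1$. Hence $2\lambda=0$ and, by symmetry, $\ell=0$. After subtracting $\lambda\, e_7\cdot(e_7-e_0)$ and a multiple of $q$, we may assume that $\kappa=\lambda=0$. The vanishing on the cube now gives $g=\sum_{i=1}^6 t_i\,e_i\cdot(e_i-e_0)$. Setting $u_i=2$ and the other coordinates to zero gives $2t_i=0$. The coefficient of $e_1\cdot e_2$ shows that the sum is direct.

Suppose that $\kappa q+j=a\cdot b'-a'\cdot b$ for some $j\in J$. Apply the map $u\cdot v\mapsto u\otimes v+v\otimes u$ and set $e_0=e_7=0$. This kills $j$, and it sends $\kappa q$ to $\kappa$ times an invertible $6\times 6$ matrix. The right side becomes a sum of four elementary tensors. Thus $\kappa(\Z/n)^6$ lies in an abelian group with four generators, and so $\kappa=0$. Therefore $I_{det}(C)=J$.
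\end{proof}

%
\section{The components of $X_G(\Z^N)$}
\label{s_comp}
%

The component $\T^N/C$ above exists because an element of finite order cannot be deformed. This cuts the Weyl group down to the subgroup $C$. For free abelian groups, the corresponding finite group is always generated by reflections.

\begin{proposition}[Proof in Sec. \ref{s_free}]\label{structure}\ \\
Let $N\geq 1$. Every irreducible component of $X_G(\Z^N)$ is birational to a quotient $\T'/W'$, where\\
(a) $W'\subset GL(U)$ is a finite group generated by reflections of a $\Q$-vector space $U$, and\\
(b) $\T'$ is a torus whose cocharacter lattice is a $W'$-invariant lattice in $U^N$.
\end{proposition}

For compact groups, descriptions of the components as finite quotients of tori go back to \cite{BFM,KS}. The way we produce the reflections is familiar from the theory of gradings of Lie algebras, cf. \cite{EK}.

\begin{proposition}[Proof in Sec. \ref{s_free}]\label{vanish}\ \\
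$\Br(\T'/W')=0$ for all $W'$ and $\T'$ satisfying (a) and (b).
\end{proposition}

For $N=1$ this follows from \cite{Fa}. The cohomological vanishing behind it is akin to Klyachko's results on generic maximal tori, \cite{Kl}. For $N>1$ the lattice in (b) need not be a sum of lattices in $U$, so the statement does not reduce to the case $N=1$.

%
\section{Proof of Theorem \ref{formula}}
\label{s_formula}
%

For a finite group $H$ and an $H$-module $M$, let $H^2_b(H,M)$ be the group of classes in $H^2(H,M)$ which vanish on every abelian subgroup with at most two generators. Let $B_0(H)=H^2_b(H,\Q/\Z)$. We will use the following two results, cf. also \cite{CS}.

\begin{theorem}\label{BS}
(1) (Bogomolov, \cite{Bo}) If $V$ is a faithful complex representation of $H$, then $\Br(V/H)\simeq B_0(H)$.\\
(2) (Saltman, \cite[Thm. 12]{Sa2}) If $H$ acts faithfully by group automorphisms on a torus $\T'$ with character lattice $M$, then
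$$\Br(\T'/H)\simeq B_0(H)\oplus H^2_b(H,M).$$
\end{theorem}

We keep the notation of Sec. \ref{s_quad}. Let $E\subset\bar G$ be generated by all $x_j$ and $y_j$. It is a central extension
$$0\to R\to E\to R^2\to 0,$$
in which $x^uy^v=(x_j^{u_j}y_j^{v_j})_j$ lies over $(u,v)$. The commutator of two elements lying over $(u,v)$ and $(u',v')$ is
\begin{equation}\label{e-comm}
uv'-u'v\in R.
\end{equation}
Let $H\subset E$ be the preimage of $C^2$.

\begin{lemma}\label{orbit}
$O_c$ is a connected component of $Hom(\Z^2,G)$, and $O_c\simeq \bar G/H$.
\end{lemma}

\begin{proof}
Lift a commuting pair in $G$ to $\bar G$. The commutator of the lifts is an element of $C$, and it is a locally constant function of the pair. For the first claim it is therefore enough to show that all pairs $(x',y')$ in $\bar G$ with commutator $c$ are conjugate.

Let $z$ be an eigenvector of $x'_j$. The vectors $(y_j')^iz$, $0\leq i<n_j$, are eigenvectors of $x_j'$ with distinct eigenvalues, so they form a basis. After rescaling it, we have $(x_j',y_j')=(\alpha x_j,\beta y_j)$ in that basis. The determinants force $\alpha^{n_j}=\beta^{n_j}=1$. By (\ref{e-comm}), this pair is conjugate to $(x_j,y_j)$.

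An element $h\in \bar G$ stabilizes $\rho_c$ if and only if its commutators with $x$ and $y$ lie in $C$. By (\ref{e-comm}), every such pair of commutators is realized by an element of $H$. By Schur's lemma, the commutators determine $h$ up to the center $R\subset H$. Hence the stabilizer is $H$.
\end{proof}

The first half of the next proof is Bogomolov's description of $B_0$ by decomposable bivectors, \cite{Bo}.

\begin{lemma}\label{B0}
$B_0(H)\simeq Q(C)^\vee$.
\end{lemma}

\begin{proof}
Commuting elements $h,h'\in H$ define a class $h\wedge h'\in H_2(H,\Z)$, which generates the image of $H_2(\langle h,h'\rangle,\Z)$. Let $M_0$ be the subgroup generated by all such classes. Then $B_0(H)$ is dual to $H_2(H,\Z)/M_0$. Consider the exact sequence of the central extension $H$ of $C^2$, \cite{Ga}:
$$R\otimes H^{ab}\to H_2(H,\Z)\to \Lambda^2(C^2)\stackrel{\lambda}{\longrightarrow} R.$$
Here $\lambda$ is the commutator map (\ref{e-comm}), and the first map sends $r\otimes h$ to $r\wedge h\in M_0$. Hence
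$$H_2(H,\Z)/M_0\simeq K/K_d,$$
where $K=Ker\,\lambda$ and $K_d$ is generated by the decomposable elements $\xi\wedge\xi'$ of $K$.

We have $\lambda=\mu\circ\pi$, where
$$\pi:\Lambda^2(C^2)\to S^2C,\qquad \pi((u,v)\wedge(u',v'))=u\cdot v'-u'\cdot v.$$
In the decomposition
$$\Lambda^2(C^2)=\Lambda^2C\oplus (C\otimes C)\oplus\Lambda^2C,$$
$\pi$ vanishes on the outer summands and is the natural projection on the middle one. So $\pi$ is onto, and its kernel is generated by the elements
$$(u,0)\wedge(v,0),\qquad (0,u)\wedge(0,v),\qquad (u,u)\wedge(v,v).$$
All of them lie in $K_d$. Since $\pi(K)=I(C)$ and $\pi(K_d)=I_{det}(C)$, we get $K/K_d\simeq Q(C)$.
\end{proof}

Let $V=\bigoplus_j\C^{n_j}$. It is a faithful representation of $H$.

\begin{lemma}\label{stable}
Both $\bar G/H$ and $\T/C$ are stably birational to $V/H$.
\end{lemma}

\begin{proof}
The variety $(\bar G\times V)/H$ is a vector bundle over $\bar G/H$. Over a dense open subset of $V/H$ it is a principal $\bar G$-bundle. Principal bundles for products of special linear groups are Zariski locally trivial, and $\bar G$ is rational. This proves the first claim.

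Let $V^\circ\subset V$ be the set of vectors with all coordinates non-zero, and let $\bar\T\subset\bar G$ be the diagonal torus. Define $\eta:V^\circ\to\bar\T$ on each factor by
$$\eta(z)=diag(z_{i+1}/z_i)_{i\in\Z/n_j}.$$
This is the quotient map for the action of $D=(\C^*)^m$ scaling the summands of $V$. By (\ref{e-xy}),
$$\eta(x^uy^vz)=c^u\,y^v\eta(z)y^{-v}.$$
Thus the first factor of $C^2=H/R$ acts on $\bar\T$ by central translations, and the second by cyclic permutations. This action of $C^2$ is faithful and its quotient is $\T/C$. Consequently, $V^\circ/H\to\T/C$ is generically a principal bundle for the torus $D/R$. By Hilbert's Theorem 90, $V/H$ is birational to $\T/C\times\C^m$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{formula}:}
(1) follows from Theorem \ref{BS}(1) and the three lemmas.

(2) We have $x_j^{n_j}=y_j^{n_j}=(-1)^{n_j-1}I$. Hence
\begin{equation}\label{e-order}
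x^n=y^n=\begin{cases} e & \text{for $n$ odd,}\\ c^{n/2} & \text{for $n$ even.}\end{cases}
\end{equation}
So the image $g$ of $x$ in $G$ satisfies $g^n=e$, and there is a homomorphism $\sigma$ from $F$ onto $\langle g\rangle$. Let $Z$ be the centralizer of $g$ in $G$. Since $F$ is finite, $Hom(F,G)$ is a finite union of open orbits, \cite{We}. Therefore, the representations of $\Z^N\oplus F$ whose restriction to $F$ is conjugate to $\sigma$ form an open and closed subset, isomorphic to $G\times^Z Hom(\Z^N,Z)$. Its quotient $Hom(\Z^N,Z)//Z$ is open and closed in $X_G(\Z^N\oplus F)$.

The preimage of $Z$ in $\bar G$ consists of the elements $h$ with $hxh^{-1}=c^rx$ for some $r\in C$. This equation says that $hy^r$ commutes with $x$. Since each $x_j$ has distinct eigenvalues, that means $hy^r\in\bar\T$. Hence $Z^0=\T$ and $Z/\T\simeq C$, acting by cyclic permutations. Now $\T^N$ is a $Z$-invariant connected component of $Hom(\Z^N,Z)$, and its quotient is $\T^N/C$.

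(3) The first claim follows from Lemmas \ref{orbit} and \ref{stable}. Let $M$ be the character lattice of $\T$. Since $C$ is abelian, $B_0(C)=0$. By Theorem \ref{BS}(2),
$$\Br(\T^N/C)\simeq H^2_b(C,M^N)=H^2_b(C,M)^N\simeq \Br(\T/C)^N,$$
and the second claim follows from (1).
\qed

%
\section{Proofs of Propositions \ref{structure} and \ref{vanish}}
\label{s_free}
%

We use the following standard facts, cf. \cite{Ri}. The points of $X_G(\Z^N)$ correspond to the closed orbits in $Hom(\Z^N,G)$. The orbit of $\rho$ is closed if and only if the Zariski closure of its image is diagonalizable, and in that case the centralizer of $\rho$ is reductive.\\

\noindent{\bf Proof of Proposition \ref{structure}:}
Let $\rho$ have a closed orbit, and let $S$ be a maximal torus of its centralizer. The closed subgroup $A$ generated by $S$ and $\rho(\Z^N)$ is diagonalizable, and
\begin{equation}\label{e-ZA}
A^0=Z_G(A)^0=S.
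\end{equation}
Consider the coset $P=\rho\, S^N\subset A^N\subset Hom(\Z^N,G)$.

{\it Step 1: Every irreducible component $Y$ is the closure of the image of some $P$.}
Since $A$ is the product of $S$ and a finite group, $P$ contains a representation $\rho_0$ with finite image. By (\ref{e-ZA}), $S$ is a maximal torus in the centralizer of $\rho_0$. So the conjugacy class of $\rho_0$ determines that of $P$. There are countably many conjugacy classes of representations with finite image. Hence $X_G(\Z^N)$ is covered by the images of countably many irreducible varieties $P$. Since $\C$ is uncountable, $Y$ lies in the closure of one of them and, being a component, equals it. We fix this $P$.

{\it Step 2: $Y$ is birational to a finite quotient of $P$.}
Let $\mathcal N\subset G$ be the stabilizer of the set $P$. It normalizes $A$. By the rigidity of diagonalizable groups, $\Delta=\mathcal N/Z_G(A)$ is finite. Outside of a countable union of proper subvarieties, the representations in $P$ have Zariski dense images in $A$. If two such representations define the same point of $Y$, they are conjugate by some $h\in G$. Then $h$ normalizes $A$ and $S$, and so $h\in\mathcal N$. Thus the dominant map $P/\Delta\to Y$ is $1$-$1$ outside of a countable union of proper subvarieties. Therefore it is birational.

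The group $\Delta$ acts faithfully on the $S^N$-torsor $P$ by affine maps. Let $B\subset\Delta$ be the subgroup of translations. Then $W'=\Delta/B$ is a subgroup of $N_G(S)/Z_G(S)$. It acts faithfully on $U=Hom(\C^*,S)\otimes\Q$.

{\it Step 3: Construction of reflections.}
Let $\alpha$ be a non-zero weight of $S$ on the Lie algebra $\g$ of $G$. Its weight space contains an eigenvector $e$ of $A$, with a character $\psi$ extending $\alpha$. Since $\alpha\ne 0$, $e$ is nilpotent.

There is an $\mathfrak{sl}_2$-triple $(e,h,f)$ in which $h$ is $A$-invariant and $f$ has character $\psi^{-1}$. Indeed, take any triple $(e,h',f')$, and let $h$ be the $A$-invariant component of $h'$. Then $[h,e]=2e$ and $h\in[e,\g]$. By Morozov's lemma, $(e,h)$ extends to a unique triple $(e,h,f)$, and the uniqueness implies that $f$ has character $\psi^{-1}$.

Let $\varphi:\SL{2}\to G$ be the corresponding homomorphism, and let $\alpha^\vee(t)=\varphi(diag(t,t^{-1}))$. By (\ref{e-ZA}), $\alpha^\vee$ takes values in $S$, and $\psi(\alpha^\vee(t))=t^2$. Hence $A$ is generated by $\alpha^\vee(\C^*)$ and by $Ker\,\psi$, which commutes with the image of $\varphi$. So the element $\nu=\varphi\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ satisfies
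$$\nu a\nu^{-1}=a\cdot\alpha^\vee(\psi(a))^{-1}\qquad\text{for all } a\in A.$$
Therefore $\nu\in\mathcal N$. Its image in $W'$ is a reflection in the hyperplane $Ker\,\alpha\subset U$, and $\nu$ fixes every $\rho'\in P$ such that $\psi\circ\rho'$ is trivial.

{\it Step 4: These reflections generate $W'$.}
The group $W'$ permutes the chambers into which the hyperplanes $Ker\,\alpha$ divide $U$. This action is free. Indeed, an element of $N_G(S)$ preserving a chamber fixes, by averaging, a cocharacter $\gamma$ in that chamber. The centralizer of $\gamma$ is connected and has the same Lie algebra as $Z_G(S)$, so the element lies in $Z_G(S)$.

The subgroup generated by the reflections of Step 3 acts transitively on the chambers. Hence it equals $W'$. The freeness also shows that the $Ker\,\alpha$ are all the reflecting hyperplanes of $W'$. So $W'$ is generated by the reflections in the walls $Ker\,\alpha_1,...,Ker\,\alpha_r$ of one chamber, and $\alpha_1,...,\alpha_r$ are linearly independent.

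{\it Step 5: A fixed point.}
Choose $\psi_i$ and $\nu_i$ for each $\alpha_i$ as in Step 3. The map $(\alpha_1,...,\alpha_r):S\to(\C^*)^r$ is onto, so there is $\rho'\in P$ with all $\psi_i\circ\rho'$ trivial. It is fixed by all $\nu_i$, and hence its image in $P/B$ is fixed by $W'$. Taking that point as the origin identifies $P/B$ with the torus $\T'=S^N/B$, on which $W'$ acts by group automorphisms. Its cocharacter lattice is a lattice in $U^N$, and $P/\Delta=\T'/W'$.
\qed\\

\noindent{\bf Proof of Proposition \ref{vanish}:}
By Chevalley's theorem, $(U\otimes\C)/W'$ is an affine space. Hence $B_0(W')=0$, by Theorem \ref{BS}(1). Let $L\subset U^N$ be the cocharacter lattice of $\T'$ and let $M=Hom(L,\Z)$. Let $s_1,...,s_r$ be a set of simple reflections of $W'$. By Theorem \ref{BS}(2), it is enough to prove that the restriction map
$$H^2(W',M)\to\bigoplus_{i=1}^r H^2(\langle s_i\rangle,M)$$
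is $1$-$1$. For every subgroup $K\subset W'$ we have natural isomorphisms
$$H^2(K,M)\simeq H^1(K,Hom(L,\Q/\Z))\simeq Hom(H_1(K,L),\Q/\Z).$$
So we need to show that the images of the groups $H_1(\langle s_i\rangle,L)$ generate $H_1(W',L)$.

Let $\mathfrak a\subset\Z W'$ be the augmentation ideal. Then $H_1(W',L)$ is the kernel of the multiplication map $\mathfrak a\otimes_{\Z W'}L\to L$. The elements $s_i-1$ generate $\mathfrak a$ as a right ideal. Hence every class can be written as
$$\sum_{i=1}^r (s_i-1)\otimes l_i,\qquad\text{where } l_i\in L\ \text{ and }\ \sum_{i=1}^r (s_i-1)l_i=0.$$
The lines $(s_i-1)U$ are linearly independent in $U$, so the subspaces $(s_i-1)U^N$ are linearly independent in $U^N$. Therefore $(s_i-1)l_i=0$ for every $i$. This means that $(s_i-1)\otimes l_i$ comes from $H_1(\langle s_i\rangle,L)$.
\qed

%
\section{Proofs of Theorems \ref{main} and \ref{pairs}}
\label{s_main}
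%

\begin{lemma}\label{realize}
For every finite abelian group $Q\neq 0$ there are $R$ and $C$ as in Sec. \ref{s_quad} such that $Q(C)^\vee\simeq Q$ and $n$ is the exponent of $Q$.
\end{lemma}

\begin{proof}
For cyclic $Q$ this is Example \ref{all-n}. Given $C\subset R$ and $C'\subset R'$, consider $C\oplus C'\subset R\times R'$. We have
$$I(C\oplus C')=I(C)\oplus(C\otimes C')\oplus I(C').$$
The middle summand is generated by products $u\cdot u'$, so it lies in $I_{det}(C\oplus C')$. The inclusions of the outer summands and the projections onto them preserve $2\times 2$ determinants. Hence $Q(C\oplus C')=Q(C)\oplus Q(C')$, and the general case follows.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}:}
(1) If $N=0$, then $X_G(\Gamma)$ is a finite set. If $F=0$ and $N\geq 1$, the statement follows from Propositions \ref{structure} and \ref{vanish}.

(2) Choose $C$ as in Lemma \ref{realize}. Since $n$ divides the exponent of $F$, the group $F$ has a quotient $\Z/n$. By Theorem \ref{formula}(2) and (3), $Y=\T^N/C$ has the required properties.
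\qed\\

\noindent{\bf Proof of Theorem \ref{pairs}:}
(1) follows from Theorem \ref{formula}(1) and Lemma \ref{realize}.

(2) A non-cyclic $\Gamma$ has a quotient $(\Z/p)^2$ for some prime $p$. Take $C$ from Example \ref{all-n} with $n=p$. By (\ref{e-order}), $\rho_c$ factors through $(\Z/p)^2$. So there is $\rho:\Gamma\to G$ with the same image as $\rho_c$. Its orbit is isomorphic to $O_c$, and it is closed because the image is finite.

The centralizer of $\rho$ is finite, so $\g$ is a sum of non-trivial characters of $\Gamma$. Since $\Gamma$ is abelian, this gives $H^1(\Gamma,Ad\,\rho)=0$, and the orbit is open, by \cite{We}. It is therefore a smooth connected component of $Hom(\Gamma,G)$, and its unramified Brauer group is $\Z/p$.
\qed

\begin{thebibliography}{BFM}

\bibitem[BKS]{BKS} T. Bandman, B. Kunyavski\u\i, A. N. Skorobogatov, Birational properties of word varieties, arXiv:2504.15461.

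\bibitem[Bo]{Bo} F. A. Bogomolov, The Brauer group of quotient spaces by linear group actions, {\em Math. USSR-Izv.} {\bf 30} (1988), 455--485.

\bibitem[BFM]{BFM} A. Borel, R. Friedman, J. W. Morgan, Almost commuting elements in compact Lie groups, {\em Mem. Amer. Math. Soc.} {\bf 157} (2002), no. 747.

\bibitem[CS]{CS} J.-L. Colliot-Th\'el\`ene, J.-J. Sansuc, The rationality problem for fields of invariants under linear algebraic groups (with special regards to the Brauer group), in {\em Algebraic groups and homogeneous spaces}, Narosa, 2007, 113--186.

\bibitem[EK]{EK} A. Elduque, M. Kochetov, {\em Gradings on simple Lie algebras}, Math. Surveys and Monographs 189, AMS, 2013.

\bibitem[Fa]{Fa} D. R. Farkas, Reflection groups and multiplicative invariants, {\em Rocky Mountain J. Math.} {\bf 16} (1986), 215--222.

\bibitem[FPS]{FPS} G. Farkas, R. Pandharipande, A. Sammartano, Irrational components of the Hilbert scheme of points, preprint, 2024.

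\bibitem[FGZ]{FGZ} C. Florentino, \'A. Gonz\'alez-Prieto, A. Zamora, Stringy invariants for abelian character varieties, arXiv:2609.13337.

\bibitem[Ga]{Ga} T. Ganea, Homologie et extensions centrales de groupes, {\em C. R. Acad. Sci. Paris S\'er. A} {\bf 266} (1968), 556--558.

\bibitem[Gr]{Gr} M. L. Green, Quadrics of rank four in the ideal of a canonical curve, {\em Invent. Math.} {\bf 75} (1984), 85--104.

\bibitem[KS]{KS} V. G. Kac, A. V. Smilga, Vacuum structure in supersymmetric Yang--Mills theories with any gauge group, in {\em The many faces of the superworld}, World Scientific, 2000, 185--234.

\bibitem[Kl]{Kl} A. A. Klyachko, Tori without affect in semisimple groups (in Russian), in {\em Arithmetic and geometry of varieties}, Kuibyshev State Univ., 1989, 67--78.

\bibitem[LNY]{LNY} P. Li, D. Nadler, Z. Yun, Functions on the commuting stack via Langlands duality, {\em Ann. of Math.} {\bf 200} (2024), 609--748.

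\bibitem[Ri]{Ri} R. W. Richardson, Conjugacy classes of $n$-tuples in Lie algebras and algebraic groups, {\em Duke Math. J.} {\bf 57} (1988), 1--35.

\bibitem[Sa1]{Sa1} D. J. Saltman, Noether's problem over an algebraically closed field, {\em Invent. Math.} {\bf 77} (1984), 71--84.

\bibitem[Sa2]{Sa2} D. J. Saltman, Multiplicative field invariants and the Brauer group, {\em J. Algebra} {\bf 133} (1990), 533--544.

\bibitem[Si]{Si} A. S. Sikora, Character varieties of abelian groups, {\em Math. Z.} {\bf 277} (2014), 241--256, arXiv:1207.5284.

\bibitem[Th]{Th} M. Thaddeus, Mirror symmetry, Langlands duality, and commuting elements of Lie groups, {\em Internat. Math. Res. Notices} (2001), no. 22, 1169--1193.

\bibitem[We]{We} A. Weil, Remarks on the cohomology of groups, {\em Ann. of Math.} {\bf 80} (1964), 149--157.

\end{thebibliography}

\end{document}
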